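\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\Q}{\mathbb{Q}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{example}{Example}

\title[The weak order, one letter at a time]
{The strong Sperner property of the weak order,\\ one letter at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Gaetz and Gao that the
weak order on the symmetric group is strongly Sperner, and hence Peck. A
telescoping sum shows that, after a triangular change of basis, inserting the
letter $n$ has the same effect on Stanley's raising operator as taking the
product with an $n$-element chain. The proof uses no representation theory, no
Schubert polynomials and no theory of reduced words.
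\end{abstract}

\maketitle

\section{Introduction}

Write permutations of $\{1,\dots,n\}$ as words $w=w_1\cdots w_n$. In the
\emph{weak order} $W_n$, the elements covering $w$ are obtained by swapping two
adjacent letters with $w_i<w_{i+1}$. The rank of $w$ is its number of
inversions, and the top rank is $N=\binom n2$. Let $p_r$ be the number of
elements of rank $r$, so that $p_r=0$ unless $0\le r\le N$.

\begin{theorem}[Gaetz--Gao \cite{GG}]\label{thm:main}
For all $n,k\ge1$, no union of $k$ antichains in $W_n$ is larger than the union
of the $k$ largest ranks. Moreover, $p_0,\dots,p_N$ is symmetric and unimodal.
That is, $W_n$ is strongly Sperner and Peck.
\end{theorem}

\subsection*{Previous proofs}
The problem was raised by Bj\"orner \cite{Bj}. Stanley \cite{St17} proposed a
raising operator and conjectured nonzero determinants for its powers between
complementary ranks. By his criterion \cite[Lemma 1.1]{St80}, the invertibility
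of these powers implies the theorem. Gaetz and Gao \cite{GG} proved
invertibility by finding a lowering operator supported on the strong Bruhat
order, checking the $\mathfrak{sl}_2$ relation entry by entry, and applying the
representation theory of $\mathfrak{sl}_2$.

The simplest earlier proof we know is that of Hamaker, Pechenik, Speyer and
Weigandt \cite{HPSW}, who also evaluated the determinants. It uses:
\begin{enumerate}
\item[(a)] the construction of Schubert polynomials, which rests on the braid
relations for divided differences and on the theory of reduced words;
\item[(b)] the theorem that Schubert polynomials are a basis for the span of the
monomials dividing $x_1^{n-1}x_2^{n-2}\cdots x_{n-1}$, deduced from a
leading-term result quoted from \cite{BB};
\item[(c)] a formula for the action of $\sum_i\partial/\partial x_i$ on Schubert
polynomials;
\item[(d)] the representation theory of $\mathfrak{sl}_2$, and Stanley's
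criterion.
\end{enumerate}
These approaches are developed further in \cite{GG2,GT,De}.

\subsection*{What is new}
Our contribution is the argument of Section~\ref{sec:insert}, which replaces
all of (a)--(c) by an induction on $n$ carried out on words. It has two
ingredients: a telescoping sum (Lemma~\ref{lem:telescope}), and the observation
that there is only one way to move a letter $j$ places to the left with $j$
adjacent swaps (Lemma~\ref{lem:basis}). Nothing else about permutations is
needed.

Section~\ref{sec:general} replaces (d) by two general lemmas. They are known,
and they could also be used to finish the proof in \cite{HPSW}. We include their
short proofs, so that the whole argument relies only on basic linear algebra and
the product rule.

The product $A(x)$ below comes from Fomin and Stanley \cite{FS}. The statements
of Lemma~\ref{lem:telescope} and Proposition~\ref{prop:iso} are equivalent to
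known facts about Schubert polynomials, as Section~\ref{sec:credit} explains.
The simplification is that they can be proved directly, without any of that
theory.

\section{Inserting a letter}\label{sec:insert}

For a finite set $P$, let $\Q P$ be the rational vector space with basis $P$. We
grade $\Q W_n$ by rank. For $1\le i<n$, define a linear operator $u_i$ on
$\Q W_n$ by
\[
u_iw=\begin{cases}
w_1\cdots w_{i+1}w_i\cdots w_n&\text{if }w_i<w_{i+1},\\
0&\text{otherwise.}
\end{cases}
\]
In a product of operators, the rightmost factor acts first. We have
\begin{equation}\label{eq:rel}
u_i^2=0,\qquad u_iu_j=u_ju_i\quad(|i-j|>1),\qquad
u_iu_{i-1}u_i=u_{i-1}u_iu_{i-1}.
\end{equation}
The first two relations are clear. Both sides of the third reverse the letters
$w_{i-1}w_iw_{i+1}$ if these are increasing, and give $0$ otherwise. Put
\[
U_n=\sum_{m=1}^{n-1}(u_1+\dots+u_m)=\sum_{i=1}^{n-1}(n-i)\,u_i .
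\]
This is Stanley's operator, with positions numbered from the right. It sends
each $w$ to a linear combination of elements covering $w$.

Let $n\ge2$. We regard $W_{n-1}$ as a subset of $W_n$ by appending the letter
$n$ to each word. This preserves rank and respects $u_1,\dots,u_{n-2}$. The
formula for $U_{n-1}$ involves only these operators, so it extends $U_{n-1}$ to
all of $\Q W_n$.

Let $x$ be a scalar variable, put $a_i=1+xu_i$, and define operators $g_j$ by
\[
A(x)=a_1a_2\cdots a_{n-1}=\sum_{j\ge0}g_j\frac{x^j}{j!},
\qquad\text{that is,}\qquad
g_j=j!\sum_{i_1<\dots<i_j}u_{i_1}\cdots u_{i_j}.
\]
Then $g_j$ raises rank by $j$, and $g_n=0$.

\begin{lemma}\label{lem:telescope}
For all $j\ge0$ we have $U_n\,g_j=g_j\,U_{n-1}+g_{j+1}$.
\end{lemma}

\begin{proof}
Let $B_i$ be the product $A=A(x)$ with the factor $a_i$ replaced by $u_i$. By
the product rule, $dA/dx=B_1+\dots+B_{n-1}$. For $2\le i<n$, the relations
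\eqref{eq:rel} give
\begin{align*}
u_i\,a_{i-1}a_i&=u_i+x\,u_iu_{i-1}+x^2u_iu_{i-1}u_i,\\
a_{i-1}a_i\,u_{i-1}&=u_{i-1}+x\,u_iu_{i-1}+x^2u_iu_{i-1}u_i.
\end{align*}
Hence
\[
u_i\,a_{i-1}a_i-a_{i-1}a_i\,u_{i-1}=u_i-u_{i-1}=a_{i-1}u_i-u_{i-1}a_i.
\]
Multiply on the left by $a_1\cdots a_{i-2}$, which commutes with $u_i$, and on
the right by $a_{i+1}\cdots a_{n-1}$, which commutes with $u_{i-1}$. The result
is
\[
u_iA-Au_{i-1}=B_i-B_{i-1}.
\]
Also $u_1A=B_1$, because $u_1a_1=u_1$. These equations telescope to
\[
(u_1+\dots+u_m)A-A(u_1+\dots+u_{m-1})=B_m\qquad(1\le m<n).
\]
Summing over $m$ gives $U_nA-AU_{n-1}=dA/dx$. Now compare coefficients of
$x^j/j!$.
\end{proof}

\begin{lemma}\label{lem:basis}
The vectors $g_jv$, for $v\in W_{n-1}$ and $0\le j<n$, form a basis of $\Q W_n$.
\end{lemma}

\begin{proof}
Let $v[j]$ be the word obtained from $v$ by moving the appended letter $n$
exactly $j$ places to the left. Every element of $W_n$ equals $v[j]$ for a
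unique pair $(v,j)$. Each $u_i$ moves $n$ by at most one place. So the only
product $u_{i_1}\cdots u_{i_j}$ that can move it $j$ places from the end is
$u_{n-j}\cdots u_{n-1}$. This product does send $v$ to $v[j]$, since $n$ is the
largest letter. Thus
\[
g_jv=j!\,v[j]+\bigl(\text{a linear combination of words $v'[j']$ with $j'<j$}\bigr).
\]
The transition matrix is therefore triangular with nonzero diagonal.
\end{proof}

Define
\[
R_n=\Q[t_1,\dots,t_n]/(t_1,t_2^2,\dots,t_n^n),\qquad L_n=t_1+\dots+t_n .
\]
The ring $R_n$ is graded by degree. Its monomial basis, ordered by divisibility,
is a product of chains with $1,2,\dots,n$ elements.

\begin{proposition}\label{prop:iso}
There is an isomorphism of graded vector spaces $\Phi_n\colon R_n\to\Q W_n$ such
that $U_n\Phi_n(f)=\Phi_n(L_nf)$ for all $f\in R_n$.
\end{proposition}

\begin{proof}
For $n=1$, both spaces are one-dimensional and both operators are zero. For
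$n\ge2$ we have $R_n=\bigoplus_{j=0}^{n-1}t_n^jR_{n-1}$, and we define
\[
\Phi_n(t_n^jf)=g_j\Phi_{n-1}(f)\qquad(f\in R_{n-1},\ 0\le j<n).
\]
This is a graded isomorphism by induction and Lemma~\ref{lem:basis}. The formula
also holds for $j=n$, where both sides vanish. By Lemma~\ref{lem:telescope} and
induction,
\begin{align*}
U_n\Phi_n(t_n^jf)&=g_jU_{n-1}\Phi_{n-1}(f)+g_{j+1}\Phi_{n-1}(f)\\
&=\Phi_n\bigl(t_n^jL_{n-1}f+t_n^{j+1}f\bigr)=\Phi_n\bigl(L_n\,t_n^jf\bigr).
\qedhere
\end{align*}
\end{proof}

\begin{example}
For $n=3$ we have $U_3=2u_1+u_2$, $g_1=u_1+u_2$ and $g_2=2u_1u_2$. Writing words
in bold,
\[
\begin{array}{c|cccccc}
f&1&t_2&t_3&t_2t_3&t_3^2&t_2t_3^2\\ \hline
\Phi_3(f)&\mathbf{123}&\mathbf{213}&\mathbf{132}+\mathbf{213}&\mathbf{231}
&2\cdot\mathbf{312}&2\cdot\mathbf{321}
\end{array}
\]
For instance,
$U_3\Phi_3(t_3)=2\cdot\mathbf{312}+\mathbf{231}=\Phi_3(t_3^2+t_2t_3)$.
\end{example}

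\section{Two general lemmas}\label{sec:general}

The first lemma is the strong Lefschetz property for a product of chains
\cite{St80,Wa}. The proof by differentiation follows Reid, Roberts and Roitman
\cite{RRR}.

\begin{lemma}\label{lem:lefschetz}
Let $d_1,\dots,d_n,k,r$ be nonnegative integers with $2r+k\le d_1+\dots+d_n$. In
$\Q[t_1,\dots,t_n]$, put $I=(t_1^{d_1+1},\dots,t_n^{d_n+1})$ and
$L=t_1+\dots+t_n$. If $f$ is homogeneous of degree $r$ and $L^kf\in I$, then
$f\in I$.
\end{lemma}

\begin{proof}
We induct on $r$, for all $d_1,\dots,d_n,k$ at once. Let $r=0$. Every monomial
of degree $k$ occurs in $L^k$, and one of them divides
$t_1^{d_1}\cdots t_n^{d_n}$. So $L^k\notin I$, and the constant $f$ is $0$.

Let $r>0$ and write $\partial_i=\partial/\partial t_i$. Since
$rf=\sum_it_i\partial_if$, it suffices to show that $t_i\partial_if\in I$ for
each $i$. This is clear if $d_i=0$. Otherwise, let $I'$ be the ideal obtained by
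lowering $d_i$ by one. Then $I$ and $\partial_iI$ both lie in $I'$, so
\[
L^{k+1}\partial_if=L\,\partial_i(L^kf)-kL^kf\in I'.
\]
As $2(r-1)+(k+1)\le d_1+\dots+d_n-1$, induction gives $\partial_if\in I'$. Hence
$t_i\partial_if\in t_iI'\subseteq I$.
\end{proof}

The second lemma is the easy inequality in the work of Saks \cite{Sa} and
Gansner \cite{Ga} relating posets to nilpotent matrices.

\begin{lemma}\label{lem:kernel}
Let $P$ be a finite poset, and let $U$ be a linear operator on $\Q P$ that sends
each element of $P$ to a linear combination of strictly larger elements. If
$X\subseteq P$ contains no chain with $k+1$ elements, then
$|X|\le\dim\ker U^k$.
\end{lemma}

\begin{proof}
We induct on $k$. For $k=0$ the set $X$ is empty. Let $k\ge1$. We may replace
$P$ by $\{y\in P: y\ge z\text{ for some }z\in X\}$, because $U$ preserves the
span of this set and restriction cannot enlarge the kernel. The set $M$ of
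minimal elements of $P$ is then contained in $X$.

Put $P'=P\setminus M$, so that $U$ maps $\Q P$ into $\Q P'$. The set
$X\setminus M$ has no chain with $k$ elements, since such a chain could be
extended downward by an element of $M$. By induction applied to $P'$, the space
$K=\Q P'\cap\ker U^{k-1}$ has dimension at least $|X|-|M|$. The kernel of the
map $\Q P\to\Q P'/K$ induced by $U$ lies in $\ker U^k$, and its dimension is at
least
\[
|P|-|P'|+\dim K=|M|+\dim K\ge|X|.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Write $L=L_n$, and for each integer $r$ let $R^r$ be the part of $R_n$ of degree
$r$. By Proposition~\ref{prop:iso}, $\dim R^r=p_r$. The bijection
$\prod t_i^{e_i}\mapsto\prod t_i^{i-1-e_i}$ of the monomial basis shows that
$p_r=p_{N-r}$.

Consider the multiplication map $L^k\colon R^r\to R^{r+k}$.
\begin{itemize}
\item If $2r+k\le N$, it is injective, by Lemma~\ref{lem:lefschetz} with
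$d_i=i-1$. The case $k=1$, together with symmetry, shows that $p_0,\dots,p_N$ is
unimodal.
\item If $2r+k\ge N$, it is surjective. Indeed, put $q=N-r-k\le r$. The map
$L^{N-2q}\colon R^q\to R^{N-q}=R^{r+k}$ is injective by the first case, and
hence bijective since $p_q=p_{N-q}$. It factors through
$L^k\colon R^r\to R^{r+k}$.
\end{itemize}

Let $X$ be a union of $k$ antichains in $W_n$. Then $X$ has no chain with $k+1$
elements. Put $s=\lceil(N-k)/2\rceil$. Lemma~\ref{lem:kernel},
Proposition~\ref{prop:iso} and the two cases above give
\[
|X|\le\dim\ker U_n^k=\dim\ker L^k=\sum_{r\ge s}(p_r-p_{r+k})
=p_s+p_{s+1}+\dots+p_{s+k-1}.
\]
The right side is at most the total size of the $k$ largest ranks. \qed

\section{Relation to earlier work}\label{sec:credit}

Nothing in this section is used in the proof.

The relations \eqref{eq:rel} define the nilCoxeter algebra. Up to replacing
$u_i$ by $u_{n-i}$, the product $A(x)$ is the first factor of the Fomin--Stanley
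generating function for Schubert polynomials \cite{FS}. Their exponential
formula \cite[Lemma 2.3]{FS}, which proves Macdonald's reduced word identity,
amounts to $e^{xU_n}=A(x)\,e^{xU_{n-1}}$. Lemma~\ref{lem:telescope} is the
differential form of that formula. The telescoping by which we prove it is the
same device as the ``boost operator'' of integrable spin chains; see for example
\cite{SW}.

Through the same generating function, the matrix entries of $\Phi_n$ are
coefficients of Schubert polynomials, up to factorials and relabelling. In these
terms, Proposition~\ref{prop:iso} is the transpose of (b) and (c) above. The
idea of comparing Stanley's operator with the operator of a product of chains is
due to \cite{HPSW}. We do not derive the explicit lowering operator of \cite{GG}
or the determinant formula of \cite{HPSW}, since Theorem~\ref{thm:main} needs
neither.

\end{document}
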